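# A short proof of the Bonnafé–Shan theorem on the cohomology of Calogero–Moser spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé and Shan proved that the equivariant cohomology of a smooth Calogero–Moser space is the Rees algebra of the centre of the group algebra. We give a shorter proof. To each conjugacy class we attach one cohomology class, a normalized trace on the tautological bundle. These classes generate the completed equivariant cohomology as a module, and restriction to fixed points sends them, up to units, to the standard basis of the Rees algebra. We also deduce the corresponding theorem for symplectic resolutions, with no classification and no computation.

## 1. Introduction

### The theorems

Let $V$ be a complex vector space of dimension $n$. Let $W\subset GL(V)$ be a finite group generated by reflections, and let $c$ be a conjugation-invariant function on the set of reflections. The rational Cherednik algebra $\mathbf H$ at $t=0$ is the quotient of $\mathrm T(V\oplus V^*)\rtimes W$ by the relations

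$$[x,x']=[y,y']=0,\qquad [y,x]=\sum_s(\det s-1)\,c_s\,\frac{\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle}{\langle\alpha_s^\vee,\alpha_s\rangle}\,s .$$

Here $x,x'\in V^*$ and $y,y'\in V$, and $\alpha_s,\alpha_s^\vee$ are a root and a coroot of the reflection $s$.

Let $Z$ be the centre of $\mathbf H$. The *Calogero–Moser space* is $X_c=\operatorname{Spec}Z$, an irreducible variety of dimension $2n$. The grading $\deg V^*=1$, $\deg V=-1$, $\deg W=0$ defines an action of $T=\mathbb C^\times$ on $X_c$. Cohomology has complex coefficients, and $H_T^*(\mathrm{pt})=\mathbb C[\hbar]$ with $\deg\hbar=2$.

Let $\mathsf ZW$ be the centre of $\mathbb CW$, with primitive idempotents $e_\chi$ for $\chi\in\operatorname{Irr}W$. For $w\in W$ put

$$r(w)=\operatorname{codim}V^w,\qquad \bar w=\frac1{|W|}\sum_{g\in W}gwg^{-1}=\sum_\chi\frac{\chi(w)}{\chi(1)}\,e_\chi .$$

Let $F_i\subset\mathsf ZW$ be the span of the $\bar w$ with $r(w)\le i$. The Rees algebra

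$$R=\bigoplus_{i\ge0}\hbar^iF_i\ \subset\ \mathsf ZW[\hbar]$$

is a free $\mathbb C[\hbar]$-module. It has the basis $\hbar^{r(w)}\bar w$, where $w$ runs over representatives of the conjugacy classes.

**Theorem A** (Bonnafé–Shan [BS]). *If $X_c$ is smooth, then $H_T^*(X_c)$ vanishes in odd degrees and is isomorphic to $R$ as a graded $\mathbb C[\hbar]$-algebra.*

This is the main theorem of [BS]. It has the following companion, in which resolutions are projective, as usual.

**Theorem B** ([BS]). *Let $Y\to X_0=(V\times V^*)/W$ be a symplectic resolution, with the lifted action of $T$. Then $H_T^*(Y)$ vanishes in odd degrees and is isomorphic to $R$ as a graded $\mathbb C[\hbar]$-algebra.*

### Previous work

For the Hilbert scheme of points in the plane, the ordinary cohomology ring was computed by Lehn–Sorger [LS] and Vasserot [Va]. Vasserot's argument also gives the equivariant ring. Etingof and Ginzburg [EG, Theorem 1.8] proved $H^*(X_c)\cong\operatorname{gr}_F\mathsf ZW$ for smooth $X_c$, using deformation quantization and the Hochschild cohomology of Cherednik algebras at $t\ne0$. Ginzburg and Kaledin [GK] transferred this result to resolutions.

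The only earlier proof of Theorem A in general that I know is the one in [BS]. It restricts Chern characters of tautological bundles to the fixed points, and it uses:

1. the Betti numbers of $X_c$, from the Etingof–Ginzburg theorem;
2. the localization theorem and Gordon's bijection $\operatorname{Irr}W\to X_c^T$ [Go];
3. Bellamy's formula for the graded characters of simple modules of the restricted Cherednik algebra [Be1];
4. a computation with Koszul classes induced from parabolic subgroups, the coinvariant algebra, the degrees of $W$, and transfer maps between centres of group algebras.

Their proof of Theorem B uses the classification of the groups that admit a resolution. It then uses quiver varieties for $G(d,1,n)$ and an explicit computation with two blow-ups for $G_4$.

### What is new

We keep Bonnafé and Shan's idea of restricting Chern characters to fixed points. We apply it to a quotient $\gamma_w$ of two traces on the tautological bundle, whose restriction is

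$$\frac{(1-q)^n}{\det(1-qw\mid V^*)}\;\bar w,\qquad q=e^\hbar .$$

The scalar factor vanishes to order exactly $r(w)$ at $\hbar=0$, so the filtration $F$ can be read off directly. Restriction then sends a generating set to a basis, which proves injectivity and identifies the image in one step.

Items 1, 2 and 4 are no longer needed. Item 3 is replaced by Lemma 1, a version of Bellamy's formula with a short direct proof. The Etingof–Ginzburg description of $H^*(X_c)$ becomes a corollary.

The generation statement comes from Lemma 2, which is known from [EG]. We prove it in Section 3 from textbook facts, so that no result on the topology of $X_c$ is assumed.

For Theorem B we show that $Y$ is $S^1$-equivariantly diffeomorphic to a smooth $X_c$. This was left open for $G_4$ in [BS, §5].

## 2. Proof of Theorem A

Assume that $X=X_c$ is smooth. Put $e=|W|^{-1}\sum_w w$ and $P=\mathbf He$. We use two standard algebraic facts, both also used in [BS].

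**PBW** [EG, Theorem 1.3]. Filter $\mathbf H$ by giving $W$ weight $0$ and $V\oplus V^*$ weight $1$. Then $\operatorname{gr}\mathbf H=S(V\oplus V^*)\rtimes W$. In particular, multiplication gives $S(V^*)\otimes\mathbb CW\otimes S(V)\cong\mathbf H$.

**Morita equivalence** [EG, Theorems 1.7(i) and 3.1]. The $Z$-module $P$ is finitely generated and projective, $\mathbf H=\operatorname{End}_Z(P)$, and $eP=Ze\cong Z$.

For a graded $W$-module $M$, write $\operatorname{tr}_q(w,M)=\sum_i\operatorname{tr}(w,M_i)\,q^i$.

**Lemma 1.** *For each $\chi\in\operatorname{Irr}W$ there is a point $z_\chi\in X^T$ such that the fibre $L$ of $P$ at $z_\chi$ satisfies*

$$\frac{\operatorname{tr}_q(w,L)}{\operatorname{tr}_q(1,L)}=\frac{\chi(w)}{\chi(1)}\cdot\frac{(1-q)^n}{\det(1-qw\mid V^*)}\qquad\text{for all }w\in W.$$

*Proof.* Let $E$ be the representation with character $\chi$, placed in degree $0$, with $V$ acting by zero. Consider the Verma module

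$$\Delta=\mathbf H\otimes_{S(V)\rtimes W}E\cong S(V^*)\otimes E .$$

It lives in degrees $\ge0$ and is generated by $\Delta_0=E$. Central elements of negative degree kill $E$, and those of degree $0$ act on $E$ by scalars, by Schur's lemma. Being central, they act in the same way on all of $\Delta$.

The image of $Z$ in $\operatorname{End}\Delta$ is therefore nonnegatively graded, with degree-zero part $\mathbb C$. The preimage of its positive part is a graded maximal ideal $\mathfrak m\subset Z$. Let $z_\chi$ be the corresponding fixed point, so that $L=P/\mathfrak mP$.

Since $\mathfrak m^k\Delta\subset\Delta_{\ge k}$, the filtration by the $\mathfrak m^k\Delta$ is finite in each degree. Its successive quotients are graded modules over $\mathbf H/\mathfrak m\mathbf H=\operatorname{End}_{\mathbb C}(L)$, hence direct sums of shifts of $L$. So there is a Laurent series $f(q)$, independent of $w$, such that

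$$f(q)\operatorname{tr}_q(w,L)=\operatorname{tr}_q(w,\Delta)=\frac{\chi(w)}{\det(1-qw\mid V^*)} .$$

Divide this identity by its case $w=1$. ∎

The summands $e_\psi P$ of $P$ are graded projective $Z$-modules, that is, $T$-equivariant vector bundles on $X$.

**Lemma 2.** *The ordinary Chern characters $\operatorname{ch}(e_\psi P)$, for $\psi\in\operatorname{Irr}W$, span the vector space $H^*(X)$.*

This is proved in Section 3.

*Proof of Theorem A.* Restriction to the points $z_\chi$ defines a homomorphism of graded $\mathbb C[\hbar]$-algebras

$$\rho:H_T^*(X)\to\mathsf ZW[\hbar],\qquad \rho(\alpha)=\sum_\chi\alpha|_{z_\chi}\,e_\chi .$$

Extend it to the completion $\widehat H=\prod_jH_T^j(X)$, with values in $\mathsf ZW[[\hbar]]$. Consider the usual $w$-twisted equivariant Chern character of $P$,

$$\tau_w=\sum_\psi\frac{\psi(w)}{\psi(1)}\operatorname{ch}^T(e_\psi P)\in\widehat H .$$

At a fixed point with fibre $L$, it restricts to $\operatorname{tr}_q(w,L)$ with $q=e^\hbar$. (This fixes our choice of sign for $\hbar$.) The class $\tau_1=\operatorname{ch}^T(P)$ is invertible, because its constant term is the rank of $P$. Put

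$$\gamma_w=\tau_w/\tau_1 ,$$

where from now on $w$ runs over representatives of the conjugacy classes.

*The $\rho(\gamma_w)$ form a basis of the completed Rees algebra.* The eigenvalue $1$ of $w$ on $V^*$ has multiplicity $n-r(w)$. Hence Lemma 1 gives

$$\rho(\gamma_w)=\frac{(1-e^\hbar)^n}{\det(1-e^\hbar w\mid V^*)}\,\bar w=u_w\,\hbar^{r(w)}\bar w,\qquad u_w\in\mathbb C[[\hbar]]^\times. \tag{1}$$

These elements form a $\mathbb C[[\hbar]]$-basis of $\widehat R=\prod_i\hbar^iF_i$.

*The $\gamma_w$ generate $\widehat H$ as a $\mathbb C[[\hbar]]$-module.* The character table is an invertible matrix and $\tau_1$ is a unit. So, by Lemma 2, the images of the $\gamma_w$ under the forgetful map $\widehat H\to H^*(X)$ span $H^*(X)$. The kernel of this map is $\hbar\widehat H$, by the exact Gysin sequence

$$H_T^{j-2}(X)\xrightarrow{\ \hbar\ }H_T^j(X)\longrightarrow H^j(X).$$

Thus $\widehat H=\sum_w\mathbb C\gamma_w+\hbar\widehat H$. Iterating gives $\widehat H=\sum_w\mathbb C[[\hbar]]\gamma_w$, since $\hbar^k\widehat H$ lives in degrees $\ge2k$.

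So $\rho$ sends a generating family of $\widehat H$ to a basis of $\widehat R$. It is therefore an isomorphism $\widehat H\to\widehat R$. As it preserves degrees, it restricts to an isomorphism $H_T^*(X)\to R$. In particular, $H_T^*(X)$ vanishes in odd degrees. ∎

The proof also shows that $H^*(X)=H_T^*(X)/\hbar H_T^*(X)\cong\operatorname{gr}_F\mathsf ZW$, which is the Etingof–Ginzburg isomorphism.

**Remark.** If one grants the Betti numbers from [EG], as [BS] do, then Lemma 2 and Section 3 can be omitted. Indeed, the component of degree $2r(w)$ in (1) shows that $R\subset\rho(H_T^*(X))$. The Gysin sequence gives $\dim H_T^j(X)\le\sum_{k\ge0}\dim H^{j-2k}(X)=\dim R_j$. So $\rho$ is an isomorphism onto $R$.

## 3. Proof of Lemma 2

The statement is contained in [EG, Theorem 1.8(ii) and Proposition 1.10]. I claim no novelty for it or for the method below. Step 1 is a case of Goodwillie's theorem on derivations [Gw], and Step 2 is Block's filtration argument [Bl].

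For a $\mathbb C$-algebra $A$, let $C(A)$ be the Hochschild complex, with $C_m(A)=A^{\otimes(m+1)}$ and differential $b$. Let $b'$ be $b$ without its last term. Put

$$t(a_0\otimes\dots\otimes a_m)=(-1)^m a_m\otimes a_0\otimes\dots\otimes a_{m-1},\qquad N=1+t+\dots+t^m .$$

Then $b'N=Nb$, and cyclic homology $HC_m(A)$ is the homology of Connes' complex $C^\lambda(A)=C(A)/(1-t)C(A)$ [Lo, §2.1]. This complex is functorial for all algebra homomorphisms, unital or not. There is also a trace map of complexes $\operatorname{Tr}:C^\lambda(M_\ell(A))\to C^\lambda(A)$, given by

$$a^0\otimes\dots\otimes a^m\longmapsto\sum a^0_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\dots\otimes a^m_{i_mi_0}.$$

We use two textbook computations.

**(a)** For a finite product of complex matrix algebras, $HC_m$ is zero for odd $m$. For even $m$ it has as a basis the cycles $f^{\otimes(m+1)}$, with $f$ a primitive central idempotent [Lo, §§2.1–2.2].

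**(b)** For any smooth affine variety $X=\operatorname{Spec}Z$ and any $m>\dim X$,

$$HC_m(Z)\cong\bigoplus_{j\equiv m\ (\mathrm{mod}\ 2)}H^j(X).$$

This is [Lo, Theorem 3.4.12] combined with the algebraic de Rham theorem. If $m$ is even and $f\in M_\ell(Z)$ is idempotent, then $\operatorname{Tr}(f^{\otimes(m+1)})$ corresponds to $\sum_j\kappa_j\operatorname{ch}_j(\operatorname{im}f)$, where the $\kappa_j$ are nonzero constants independent of $f$ [Lo, §8.3].

**Step 1.** *Let $G=\operatorname{gr}\mathbf H$, graded by weight. For $p>0$, the part $C^\lambda(G)_p$ of total weight $p$ has no homology in degrees $m>4n$.*

By PBW, $G\otimes G^{\mathrm{op}}$ is the smash product of a polynomial ring in $4n$ variables with a finite group. It has global dimension $4n$, so $H_m(C(G))=\operatorname{Tor}_m^{G\otimes G^{\mathrm{op}}}(G,G)=0$ for $m>4n$. It now suffices to split the projection $C(G)_p\to C^\lambda(G)_p$.

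Write $|a|$ for the weight of a homogeneous element. For $a=a_0\otimes\dots\otimes a_m$, put

$$D(a)=|a_0|\,a,\qquad h(a)=|a_1|\;a_0a_1\otimes a_2\otimes\dots\otimes a_m .$$

In $bD-Db'$ only the first and last terms survive, and they give $bD-Db'=h(t-1)$. Hence $bDN=Db'N=DNb$. So $DN$ induces a chain map $C^\lambda(G)_p\to C(G)_p$. Its composite with the projection is multiplication by $\sum_i|a_i|=p$, so $DN/p$ is the required splitting.

**Step 2.** *The map $HC_m(\mathbb CW)\to HC_m(\mathbf H)$ is onto for $m>4n$.*

Filter $C^\lambda(\mathbf H)$ by total weight. The bottom term is $C^\lambda(\mathbb CW)$. The successive quotients are the $C^\lambda(G)_p$, because taking coinvariants of a finite group is exact over $\mathbb C$. By Step 1, an $m$-cycle of weight at most $p$, with $p>0$, is homologous to one of weight at most $p-1$. Repeat until the weight is $0$.

**Step 3.** *Passing from $\mathbf H$ to $Z$.*

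We have $P=Ze\oplus(1-e)P$. Choose a $Z$-module $Q$ with $(1-e)P\oplus Q\cong Z^{\ell-1}$. Then $P\oplus Q\cong Z^\ell$, with $e$ as first basis vector.

Letting $\mathbf H$ act by zero on $Q$ gives a homomorphism $\iota:\mathbf H\to M_\ell(Z)$ with $\iota(ze)=zE_{11}$. The map

$$\operatorname{Tr}\circ\,\iota_*:HC_m(\mathbf H)\to HC_m(Z)$$

is onto, because the homomorphism $z\mapsto ze$ induces a right inverse.

By Steps 2 and 3, the composite $HC_m(\mathbb CW)\to HC_m(Z)$ is onto for $m>4n$. Now apply (a) and (b). Taking $m$ odd shows that $X$ has no odd cohomology. Taking $m$ even shows that the even cohomology is spanned by the classes $\sum_j\kappa_j\operatorname{ch}_j(e_\psi P)$, since $\iota(e_\psi)$ has image $e_\psi P$. Rescaling each $H^{2j}(X)$ by $\kappa_j^{-1}$ proves the lemma. ∎

## 4. Proof of Theorem B

Let $\mathfrak c$ be the vector space of parameters $c$, and let $\mathcal X\to\mathfrak c$ be the affine family with fibres $X_c$. The torus $T$ acts on it fibrewise. There is also a commuting *scaling* action of $\mathbb C^\times$, for which $V\oplus V^*$ has weight $1$ and $\mathfrak c^*$ has weight $2$. It makes $\mathbb C[\mathcal X]$ nonnegatively graded, with only the constants in weight $0$.

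We use the standard simultaneous resolution, due to Ginzburg–Kaledin [GK, §§1.4–1.6], Namikawa [Na] and Bellamy [Be2, Theorem 1.4 and Corollary 1.6]. See [BST, Introduction and §2] for the lift of $T$.

> There are a smooth morphism $\nu:\mathcal Y\to\mathfrak c$ and a projective morphism $\pi:\mathcal Y\to\mathcal X$ over $\mathfrak c$ such that $\pi$ is the given resolution $Y\to X_0$ over $0$, and is an isomorphism over general $c$. The scaling action and the action of $T$ both lift to $\mathcal Y$.

Since $H_T^*=H_{S^1}^*$, Theorem B follows from Theorem A and the next proposition. Its proof is a familiar scaling argument (compare [Sl]), carried out equivariantly.

**Proposition 3.** *The resolution $Y$ is $S^1$-equivariantly diffeomorphic to a smooth Calogero–Moser space $X_c$.*

*Proof.* Choose finitely many generators $f_i$ of $\mathbb C[\mathcal X]$ that are homogeneous for both actions, with scaling weights $d_i>0$. Let $d$ be a common multiple of the $d_i$, and put

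$$\varphi=\sum_i|f_i\circ\pi|^{2d/d_i}:\mathcal Y\to\mathbb R .$$

This function is smooth, proper and $S^1$-invariant. Scaling by $s>0$ multiplies $\varphi$ by $s^{2d}$ and $\nu$ by $s^2$.

Scaling preserves $Y$, so $1$ is a regular value of $\varphi|_Y$. Since $\nu$ is a submersion, $(\nu,\varphi)$ is a submersion at every point where $\nu=0$ and $\varphi=1$. The set $\varphi^{-1}(1)$ is compact, so the same holds where $\nu\in B$ and $\varphi=1$, for some open ball $B$ centred at $0$. It then holds where $\nu\in B$ and $\varphi\ge1$, because scaling by some $s\le1$ moves such a point to level $1$ and keeps $\nu$ in $B$.

Choose a general $c\in B$, so that $X_c\cong\nu^{-1}(c)$ is smooth. A partition of unity gives a real vector field $\xi$ on $\nu^{-1}(B)$ with

$$d\nu(\xi)=c\ \text{ everywhere},\qquad d\varphi(\xi)=0\ \text{ where }\varphi\ge2 .$$

Averaging over $S^1$ preserves both conditions, so we may take $\xi$ invariant.

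Along the trajectory through a point $y$ we have $\varphi\le\max(2,\varphi(y))$. Trajectories over the segment $[0,c]$ therefore stay in compact sets, and extend over the whole segment in both directions. The time-one flow of $\xi$ is an $S^1$-equivariant diffeomorphism $Y\to\nu^{-1}(c)\cong X_c$. ∎
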